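# The ECH counting function of a toric domain and a three-term Weyl law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wormleighton showed that the function counting the ECH capacities of a convex lattice toric domain is eventually an Ehrhart-type quasipolynomial. We extend this to all convex and concave toric domains. The periodic term is replaced by an explicit series in the weights. If the boundary contains one curved $C^2$ arc, the remainder is $O(\log\log r)$. We deduce a third term in the ECH Weyl law, of order $k^{-1/6}$, whose coefficient is given by the equiaffine length of the boundary. We also prove that the second term converges if and only if the moment image is not a rescaled lattice polygon.

## 1. Introduction

### 1.1 Notation

For $\Omega\subset\mathbb R^2_{\ge0}$ let $X_\Omega=\{z\in\mathbb C^2:(\pi|z_1|^2,\pi|z_2|^2)\in\Omega\}$, with ECH capacities $0=c_0<c_1\le c_2\le\cdots$. Let $A$ be the area of $\Omega$, and put
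$$V=2A,\qquad N(r)=\#\{k\ge0:c_k\le r\},\qquad e_k=c_k-2\sqrt{Ak}.$$
Thus $N$ is the cap function of [W1].

The *lattice length* of a curve is the total length of its segments of rational slope, normalised so that primitive integer vectors have length 1. We treat two classes of domains.

* **Convex:** $\Omega$ is compact and convex with nonempty interior. This includes both the convex and the free convex domains of [W1]. Put $\sigma=1$ and $\gamma=\partial\Omega$, and let $P$ be the lattice length of $\gamma$.
* **Concave:** $\Omega$ is bounded by the axes and the graph $\gamma$ of a continuous, convex, strictly decreasing function running from $(0,y_0)$ to $(x_0,0)$. Put $\sigma=-1$, and let $P$ be $x_0+y_0$ minus the lattice length of $\gamma$.

A convex domain has a weight sequence $(b;a_1,a_2,\dots)$, and a concave domain has one of the form $(a_1,a_2,\dots)$; see §2. Let $G\subset\mathbb R$ be the additive group generated by all the weights, including $b$. Either $G=\delta\mathbb Z$ with $\delta>0$, or $G$ is dense, in which case we set $\delta=0$. By Lemma 1, $\delta>0$ exactly when $\Omega$ is a translate of a dilate of a lattice polygon.

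Let $h(w)=\max_{z\in\gamma}\langle w,z\rangle$. Let $\Theta$ be the unit circle in the convex case, and its open arc in the third quadrant in the concave case. In the angle coordinate $\theta$, the distribution $h''+h$ is a finite positive measure on $\Theta$. The density $\rho$ of its absolutely continuous part is the radius of curvature. The *equiaffine length* of $\gamma$ is
$$L=\int_\Theta\rho^{2/3}\,d\theta .$$
If $\gamma$ is piecewise $C^2$ with curvature $\kappa$, then $L=\int_\gamma|\kappa|^{1/3}ds$.

Call $\Omega$ **regular** if

* $L>0$,
* $\rho\in L^\alpha(\Theta)$ for some $\alpha>2$, and
* the singular part of $h''+h$ consists of finitely many atoms at rational directions.

For example, $\Omega$ is regular if $\gamma$ is a finite union of segments of rational slope and compact $C^2$ arcs of nonvanishing curvature, with at least one such arc. Corners are allowed.

Implied constants may depend on $\Omega$ throughout.

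### 1.2 Previous results

The main theorem of [W1] concerns "tightly constrained" convex lattice domains. It states that, for each residue $r$ and all large integers $x$,
$$N(r+Vx)=\operatorname{ehr}_\Omega(x)+rx+\text{const}_r. \tag{1}$$
The following has been proved since.

* Wormleighton [W2] proved (1) for all primitive convex lattice domains. He also computed $\liminf e_k$ and $\limsup e_k$ for their dilates.
* Hutchings [H2] proved $e_k\to-P/2$ for smooth strictly convex and strictly concave toric domains.
* Wormleighton [W3] proved $e_k=O(1)$ for concave domains and for convex domains with a corner at the origin. He proved convergence when there is no edge of rational slope off the axes, and left the exact criterion for convergence open.
* Cristofaro-Gardiner, Magill and McDuff [CMM] proved $\liminf e_k=-P/2$ for every convex domain. They asked for an interpretation of $\liminf e_k$ in the concave case.
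* Beyond the toric setting, Edtmair [E] proved $e_k=O(1)$ for smooth domains in $\mathbb R^4$.

For curved boundaries, the best formula I know of is therefore $N(r)=(r^2+Pr)/2V+o(r)$, or equivalently $e_k=-P/2+o(1)$.

Separately, Kalinin, Lupercio and Shkolnikov [KLS] studied the Dirichlet series of the corner cuts of a convex domain, which is essentially $\sum a_i^s$. For $C^3$ boundaries of nonvanishing curvature, they showed that it has a pole at $s=2/3$ with residue proportional to $L$.

### 1.3 New results

Write $\{u\}$ for the fractional part of $u$, and define
$$\psi(u)=\tfrac12\{u\}(1-\{u\}),\qquad S(t)=\sum_i\psi(ta_i),\qquad F(r)=\frac{r^2+Pr}{2V}+\sigma S\Big(\frac rV\Big).$$

**Theorem A.** *Let $\Omega$ be any convex or concave domain. Then $\sigma(F-N)$ is bounded below, and the following hold as $r\to\infty$.*

1. *Suppose $\delta>0$ and $r\in\delta\mathbb Z$. If $\Omega$ is convex, then $N(r)-F(r)$ is eventually periodic with period $V/\delta$. If $\Omega$ is concave, then $N(r-\delta)=F(r)+O(1)$.*
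2. *If $\delta=0$, then $N(r)=F(r)+o(r)$.*
3. *If $L>0$, then $N(r)=F(r)+O(\log r)$.*
4. *If $\gamma$ contains a $C^2$ arc of nonvanishing curvature, then $N(r)=F(r)+O(\log\log r)$.*

Part 1 contains (1). Indeed, for a convex lattice domain with $\delta=1$, the function $S$ has period 1, so $F(r+Vx)-F(r)=\operatorname{ehr}_\Omega(x)-1+rx$. The new content is in parts 2–4. Part 3 assumes no smoothness, and part 4 assumes none away from one arc.

**Theorem B.** *Suppose $L>0$ and put $t_k=\sqrt{k/A}$. Then*
$$c_k=2\sqrt{Ak}-\frac P2-\sigma\frac{S(t_k)}{t_k}+O\Big(\frac{\log k}{\sqrt k}\Big). \tag{2}$$
*Under the hypothesis of Theorem A(4), $\log k$ may be replaced by $\log\log k$. If $\Omega$ is regular, then*
$$\boxed{\,c_k=2\sqrt{Ak}-\frac P2-\sigma KL\Big(\frac Ak\Big)^{1/6}+o(k^{-1/6})\,} \tag{3}$$
*where*
$$K=\frac{9\,\Gamma(1/3)^2\,|\zeta(-1/3)|}{2^{2/3}\pi^2\,\Gamma(2/3)}\approx0.8444 .$$
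*For each $\alpha<2$, formula (3) can fail if one only assumes $\rho\in L^\alpha$ in the definition of regularity.*

Formula (3) applies in particular to all the strictly convex and strictly concave domains of [H2].

**Theorem C.** *The set of limit points of $(e_k)$ is $[-P/2,\,-P/2+\delta]$ for every convex domain, and $[-P/2-\delta,\,-P/2]$ for every concave domain. In particular, $e_k$ converges if and only if $\Omega$ is not a translate of a dilate of a lattice polygon.*

Section 7 gives applications to symplectic embeddings, to a lattice isoperimetric problem, and to the ECH zeta function.

**Sources of the methods.** Comparing optimisers with multiples of the polarisation comes from [W1, W2]. Estimating $e_k$ through the weights appears in [H2, W3, CH, CMM]. Farey intervals and Kloosterman sums are used to study corner cuts in [KLS]. The additional ingredients here are an exact rounding identity, a greedy correction using small weights, and a tail estimate that needs only $\rho\in L^\alpha$.

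## 2. Weights and capacities

In the convex case, the *roots* are the three ordered lattice bases
$$((1,1),(-1,0)),\qquad((-1,0),(0,-1)),\qquad((0,-1),(1,1)).$$
In the concave case only the second is a root. The *children* of a pair $(u,v)$ are $(u,u+v)$ and $(u+v,v)$.

The weights $a_1\ge a_2\ge\cdots$ are the nonzero values, with multiplicity, of
$$h(u)+h(v)-h(u+v),$$
as $(u,v)$ runs over the roots and their descendants. In the convex case $b=h(1,1)+h(-1,0)+h(0,-1)$. In the concave case we set $b=0$. This is the usual weight expansion: the support lines with normals $u$, $v$ and $u+v$ bound a triangle that is integral affine equivalent to the standard triangle of size $h(u)+h(v)-h(u+v)$.

We use the following known facts. Here $d$ and the $m_i$ range over nonnegative integers, with only finitely many $m_i$ nonzero.

**Convex domains** ([CG, Theorem A.1] for domains with a corner at the origin, and [CMM, §§2–3] in general). We have $V=b^2-\sum a_i^2$ and $P=3b-\sum a_i$. Moreover
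$$c_k=\inf\{\ell:J\ge k\},\quad \ell=db-\sum m_ia_i,\quad J=\frac{d(d+3)}2-\sum\frac{m_i(m_i+1)}2. \tag{4}$$
This is the formula $c_k=\inf_l\big(c_{k+l}(B(b))-c_l(\bigsqcup B(a_i))\big)$ with the capacities of the balls written out.

**Concave domains** ([CCFHR, Theorem 1.4 and Remark 1.6], [H2, §3]). We have $V=\sum a_i^2$ and $P=\sum a_i$. Moreover
$$c_k=\sup\{\ell:J\le k\},\qquad \ell=\sum m_ia_i,\qquad J=\sum\frac{m_i(m_i+1)}2. \tag{5}$$
Equivalently, $N(r)=\min\{J:\ell>r\}$.

In both cases $\sum a_i<\infty$. The function $\psi$ is bounded and $\frac12$-Lipschitz, with $\psi(0)=0$. Hence $S$ is Lipschitz, and $S(t)=o(t)$ by dominated convergence. In particular, $F$ is continuous and eventually increasing.

**Lemma 1.** *We have $\delta>0$ if and only if $\Omega$ is a translate of a dilate of a lattice polygon.*

*Proof.* Translating a convex domain does not change its weights. So we may assume $h(-1,0)=h(0,-1)=0$, which is automatic in the concave case. Every primitive vector interior to a root cone equals $u+v$ for some pair $(u,v)$ in the tree. By induction, $G$ is generated by the values of $h$ on the lattice vectors of the root cones. For a dilate of a lattice polygon, these values lie in a cyclic group.

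Conversely, suppose $G=\delta\mathbb Z$. The weights are summable, so there are finitely many. For every sufficiently deep pair $(u,v)$, the function $h$ is then additive on $(u,v)$ and all its descendants. Hence $h$ is linear on the cone spanned by $u$ and $v$. Its gradient there lies in $\delta\mathbb Z^2$, because $u,v$ is a lattice basis. These finitely many gradients are the vertices of $\gamma$. ∎

## 3. Proof of Theorem A

### 3.1 A rounding identity

Fix $r\ge0$ and put $t=r/V$ and $\theta_i=\{ta_i\}$. Given $d$ and $(m_i)$, set
$$z=d-tb,\qquad n_i=m_i-\lfloor ta_i\rfloor,\qquad \Lambda=\frac12\sum_i n_i(n_i+1-2\theta_i).$$
Only finitely many $n_i$ are nonzero. Since they are integers and $|1-2\theta_i|\le1$,
$$\frac12\sum_i(|n_i|-1)_+^2\le\Lambda\le\sum_i n_i^2. \tag{6}$$
Expanding with $m_i=ta_i+n_i-\theta_i$ and $d=tb+z$ gives
$$\frac{m_i(m_i+1)}2=ta_im_i-\frac{t^2a_i^2}2+\frac{ta_i}2-\psi(ta_i)+\frac{n_i(n_i+1-2\theta_i)}2,$$
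$$\frac{d(d+3)}2=tbd-\frac{t^2b^2}2+\frac{3tb}2+\frac{z(z+3)}2 .$$
Sum these and use $t\ell-t^2V/2=r^2/(2V)+t(\ell-r)$. The result is
$$J=F(r)+t(\ell-r)+\tfrac12z(z+3)-\Lambda\qquad\text{(convex)}, \tag{7}$$
$$J=F(r)+t(\ell-r)+\Lambda\qquad\text{(concave)}. \tag{8}$$

### 3.2 The one-sided bound

In the concave case, (5) and (8) give $N(r)\ge F(r)$ immediately.

In the convex case, first suppose $\ell=r$. This is equivalent to
$$bz=\sum a_i(n_i-\theta_i). \tag{9}$$
Put $\beta=(\sum a_i^2)^{1/2}/b$. Then $\beta<1$, since $V>0$. We also have $|n_i-\theta_i|\le2+(|n_i|-1)_+$ and $\sum a_i\le3b$. Cauchy–Schwarz and (6) now give the first inequality below, and the second follows from it:
$$|z|\le6+\beta\sqrt{2\Lambda},\qquad \tfrac12z(z+3)-\Lambda\le C-\tfrac12(1-\beta^2)\Lambda. \tag{10}$$
Here $C$ depends only on $\beta$. The signs of $d$ and $m_i$ were not used.

By (7), every $(d,m)$ with $\ell\ge0$ therefore satisfies $J\le F(\ell)+C$.

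Now suppose $c_k\le r$, and let $\varepsilon>0$. By (4) there is $(d,m)$ with $J\ge k$ and $0\le\ell\le r+\varepsilon$. Letting $\varepsilon\to0$ gives $k\le\max_{[0,r]}F+C$. Hence $N(r)\le F(r)+O(1)$.

Thus $\sigma(F-N)$ is bounded below in both cases.

### 3.3 The opposite bound

Put $X=b+\sum a_i$ and
$$x=b(\lceil tb\rceil-tb)+\sum a_i\theta_i\in[0,X].$$
Let $n=(n_0,n_1,\dots)$ be a finitely supported integer vector, with $n_0=0$ in the concave case. Set
$$d=\lceil tb\rceil+n_0,\qquad m_i=\lfloor ta_i\rfloor+n_i,\qquad y=\sum_{i\ge1}n_ia_i-n_0b-x .$$
Then $\ell=r-\sigma y$.

Call $n$ *admissible* if $d$ and all the $m_i$ are nonnegative. A vector with nonnegative entries is always admissible, and any fixed vector is admissible for large $t$.

Suppose $n$ is admissible. In the convex case, $y\ge0$ implies $N(r)\ge J+1$. In the concave case, $y>0$ implies $N(r)\le J$. Under these respective conditions, (6)–(8) and $z(z+3)/2\ge-9/8$ give
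$$\sigma\big(F(r)-N(r)\big)\le ty+\sum_{i\ge1}n_i^2+1. \tag{11}$$

**Proof of part 1.** Let $r\in\delta\mathbb Z$. All values of $\ell$ lie in $\delta\mathbb Z$, so taking $n=0$ shows that $x\in\delta\mathbb Z\cap[0,X]$. For each of these finitely many values of $x$, fix a vector $n$ with $y=0$.

In the concave case $N(r-\delta)=\min\{J:\ell\ge r\}$. By (8) this is at least $F(r)$, and our choice of $n$ shows that it is at most $F(r)+O(1)$.

In the convex case, (11) and §3.2 give $N(r)=F(r)+O(1)$. In particular $N(r)>N(r-\delta)$ for large $r$, so $N(r)-1=\max\{J:\ell=r\}$. By (7),
$$N(r)-1-F(r)=\max\big(\tfrac12z(z+3)-\Lambda\big),$$
where the maximum is over $z\in\mathbb Z-tb$ and integers $n_i$ satisfying (9) and the conditions $d,m_i\ge0$.

Drop these sign conditions. The maximum is still bounded below uniformly in $r$. By (10) and (6), it is attained with $z$ and the $n_i$ bounded uniformly in $r$. For large $r$ the sign conditions then hold automatically. The problem without sign conditions depends only on $tb$ and the $ta_i$ modulo 1, hence only on $r$ modulo $V/\delta$. ∎

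**Proof of part 2.** Let $\varepsilon>0$. Since $G$ is dense, there is a finite set of vectors $n$ such that for each $x\in[0,X]$ one of them has $0<y<\varepsilon$. All of them are admissible for large $t$. So (11) gives $\sigma(F-N)\le\varepsilon t+O_\varepsilon(1)$. Combine this with §3.2. ∎

Parts 3 and 4 rely on the following lemma, which is proved in §4.

**Lemma 2.** *(a) If $L>0$, there are infinitely many weights, and there is $\tau>0$ such that $a_{i+1}\ge\tau a_i$ for all $i$.*

*(b) If $\gamma$ contains a $C^2$ arc of nonvanishing curvature, then in addition there is $C_1$ such that $a_i-a_{i+1}\le C_1a_{i+1}^{3/2}$ for all $i$.*

**Proof of parts 3 and 4.** For large $t$, let $j$ be the last index with $a_j\ge1/t$. Then $a_j<1/(\tau t)$. Put $n_0=0$ and $\xi_0=x$. For $i=1,\dots,j$ define
$$n_i=\lfloor \xi_{i-1}/a_i\rfloor,\qquad \xi_i=\xi_{i-1}-n_ia_i\in[0,a_i).$$
Finally increase $n_j$ by 1, and put $n_i=0$ for $i>j$.

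The resulting vector is admissible, and $y=a_j-\xi_j$ satisfies $0<ty<1/\tau$. Its entries are at most $\max(X/a_1,1/\tau)+1$. By (11) and §3.2, it remains to bound the number of *active* steps, meaning those with $\xi_{i-1}\ge a_i$.

At an active step, $\xi_{i-1}\ge1/t$ and $\xi_i\le \xi_{i-1}/2$. So there are $O(\log t)$ active steps, which proves part 3.

Under the hypothesis of part 4, an active step with $i\ge2$ also satisfies
$$\xi_i\le \xi_{i-1}-a_i<a_{i-1}-a_i\le C_1\xi_{i-1}^{3/2}.$$
After $O(1)$ active steps the remainder is at most $\min(1/2,C_1^{-4})$. From then on, each active step has $\xi_i\le \xi_{i-1}^{5/4}$. So there are $O(\log\log t)$ active steps. ∎

## 4. Farey intervals and the spacing of the weights

A *Farey interval* is an interval $I=[p/q,p'/q']\subset[0,1]$ with $q,q'\ge1$ and $p'q-pq'=1$. These are exactly the intervals obtained from $[0,1]$ by repeatedly splitting at the mediant $(p+p')/(q+q')$. The map $I\mapsto(q,q')$ is a bijection onto coprime pairs of positive integers. The numerator $p$ is determined by $0\le p<q$ and $pq'\equiv-1\pmod q$.

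Fix a root $(u,v)$, and put $w(x)=(1-x)u+xv$ and $f(x)=h(w(x))$. The function $f$ is convex and Lipschitz, so $\mu=f''$ is a finite positive measure on $(0,1)$.

The root and its descendants are the pairs $(q\,w(p/q),\,q'w(p'/q'))$. The weight attached to $I$, possibly zero, is
$$a_I=qf\Big(\frac pq\Big)+q'f\Big(\frac{p'}{q'}\Big)-(q+q')f\Big(\frac{p+p'}{q+q'}\Big)=\int T_I\,d\mu, \tag{12}$$
where $T_I(x)=\max\big(0,\min(qx-p,\,p'-q'x)\big)$. The second equality is integration by parts. The tent function $T_I$ is supported on $I$, and
$$|I|=\frac1{qq'},\qquad\max T_I=\frac1{q+q'},\qquad\int T_I\,dx=\frac1{2qq'(q+q')}. \tag{13}$$

Let $\theta$ be the polar angle of $w(x)$. Since $\det(u,v)=1$, we have $d\theta=|w|^{-2}dx$. Differentiating $f=|w|\,h(\theta)$ twice gives $f''=|w|^{-3}(h''+h)$ as distributions. So the absolutely continuous part of $\mu$ has density $g=\rho/|w|^3$, and
$$L=\sum_{\text{roots}}\int_0^1g^{2/3}\,dx. \tag{14}$$

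**Proof of Lemma 2(a).** Choose a root for which $g>0$ on a set of positive measure. Put $\bar g_I=a_I/\int T_I\,dx$. By (13),
$$|\bar g_I-g(x)|\le \frac{2}{|I|}\,\big|\mu-g(x)\,\mathrm{Leb}\big|(I).$$
By Lebesgue's differentiation theorem, for almost every $x$ the right side tends to 0 as $|I|\to0$ with $x\in I$. Hence, for some $M$, the measurable set
$$E=\{x:\ 1/M\le\bar g_I\le M\text{ for every Farey interval }I\ni x\text{ with }|I|<1/M\}$$
has positive measure. Choose $\eta>0$ with $4\eta<|E|$.

The fractions with denominator at most $Q$ divide $[0,1]$ into Farey intervals with $q,q'\le Q<q+q'$. At most $2j$ of these intervals have $\min(q,q')=j$, and each such interval has length less than $2/(jQ)$. So those with $\min(q,q')\le\eta Q$ have total length at most $4\eta$.

Consequently some interval with $\eta Q<q,q'\le Q$ meets $E$. For large $Q$ it has length less than $1/M$, so its weight satisfies
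$$\frac1{4MQ^3}\le a_I\le\frac M{4\eta^3Q^3}.$$
Such a weight exists for every large integer $Q$. This proves (a). ∎

**Proof of Lemma 2(b).** For some root there is a Farey interval $I_0=[p/q,p'/q']$ on which $\mu=g\,dx$ with $1/M\le g\le M$, for some $M$. For $j\ge0$ put
$$I_j=\Big[\frac pq,\frac{p'+jp}{q'+jq}\Big],\qquad \lambda_j=a_{I_j}.$$
The tents $T_{I_j}(x)=\max\big(0,\min(qx-p,\ p'-q'x-j(qx-p))\big)$ decrease pointwise in $j$. By (13), $\lambda_j\asymp(j+1)^{-2}$ and
$$0\le\lambda_j-\lambda_{j+1}\le M\int(T_{I_j}-T_{I_{j+1}})\,dx=O\big((j+1)^{-3}\big)=O\big(\lambda_{j+1}^{3/2}\big).$$
Every $\lambda_j$ is a weight. So whenever $a_{i+1}<a_i\le\lambda_0$, there is $j$ with $\lambda_{j+1}\le a_{i+1}<a_i\le\lambda_j$. This proves (b) for all but finitely many $i$. Enlarging $C_1$ handles the rest. ∎

This completes the proof of Theorem A.

## 5. The asymptotics of $S$

We will use the Mellin transform
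$$\int_0^\infty\psi(u)u^{-s-1}du=\frac{\zeta(s-1)}{s(s-1)}\qquad(0<\operatorname{Re}s<1). \tag{15}$$
It follows by one integration by parts from the formula $\zeta(z)=z\int_0^\infty(\frac12-\{u\})u^{-z-1}du$, valid for $-1<\operatorname{Re}z<0$ [T, §2.1].

**Proposition 3.** *If $\Omega$ is regular, then $S(t)=KL\,t^{2/3}+o(t^{2/3})$.*

*Proof.* Fix a root. A rational point is interior to only finitely many Farey intervals. Since $\psi$ is bounded, deleting the finitely many atoms of $\mu$ changes $\sum_I\psi(ta_I)$ by $O(1)$. We may therefore assume $\mu=g\,dx$ with $g\in L^\alpha(0,1)$ and $2<\alpha<\infty$.

Put $Q=t^{1/3}$. By (14), it suffices to prove
$$Q^{-2}\sum_I\psi(Q^3a_I)\longrightarrow K\int_0^1g^{2/3}dx. \tag{16}$$

**Step 1: sums of tents.** For powers of two $1\le U\le U'$, let $\mathcal C$ be the class of Farey intervals with
$$U\le\min(q,q')<2U,\qquad U'\le\max(q,q')<2U'.$$
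Put $\Psi=\sum_{I\in\mathcal C}T_I$. We claim that
$$\#\mathcal C\le2UU',\qquad\|\Psi\|_1\le1/U',\qquad\|\Psi\|_\infty\le4/U. \tag{17}$$
The first bound is clear, and the second follows from it and (13).

For the third, the Farey intervals containing a given point in their interior form a chain, each a child of the previous one. Passing from a member of $\mathcal C$ to a child increases $q+q'$ by at least $U$. Members of $\mathcal C$ satisfy $U'<q+q'<4U'$. So the chain contains at most $4U'/U$ of them, and each has a tent of height at most $1/U'$. This proves (17).

Hölder's inequality now gives
$$\sum_{I\in\mathcal C}a_I=\int\Psi g\,dx\le\|g\|_\alpha\|\Psi\|_\infty^{1/\alpha}\|\Psi\|_1^{1-1/\alpha}=O\big(U^{-1/\alpha}\,(U')^{-1+1/\alpha}\big). \tag{18}$$

**Step 2: the tails.** Write $U=2^iQ$ and $U'=2^jQ$. Then $i\le j$, and $(i,j)$ lies in a translate of $\mathbb Z^2$. Put $\varepsilon=\frac12-\frac1\alpha\in(0,\frac12)$.

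Since $\psi(u)\le\min(1,u)$, estimates (17) and (18) show that $\mathcal C$ contributes $O(2^{\chi})$ to the left side of (16), where
$$\chi=\min\Big(i+j,\ -\frac{i+j}2-\varepsilon(j-i)\Big).$$
Clearly $\chi\le-|i+j|/2$. Averaging the two entries with weights $\frac13$ and $\frac23$ gives $\chi\le-\frac23\varepsilon(j-i)$. Averaging these two bounds,
$$\chi\le-\frac\varepsilon3\big(|i+j|+j-i\big)=-\frac{2\varepsilon}3\max(|i|,|j|).$$

For $M>2$, call $I$ *central* if $q/Q$ and $q'/Q$ both lie in $[1/M,M]$. A noncentral interval lies in a class with $\max(|i|,|j|)\ge\log_2M-1$. Summing over these classes, the noncentral contribution to (16) tends to 0 as $M\to\infty$, uniformly in $Q$.

**Step 3: equidistribution.** Consider the measures
$$\nu_Q=Q^{-2}\sum_I\operatorname{Dirac}\big(p/q,\ q/Q,\ q'/Q\big).$$
We claim that on $[0,1]\times[1/M,M]^2$ they converge weakly to $6/\pi^2$ times Lebesgue measure.

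For fixed $q$, the congruence $pq'\equiv-1\pmod q$ defines $\varphi(q)$ points $(p/q,q'/q)$ in $\mathbb R^2/\mathbb Z^2$. Their Weyl sums are Kloosterman sums. For each fixed nonzero frequency, these are $O(q^{1/2+o(1)})=o(\varphi(q))$ by Weil's bound [IK, Corollary 11.12]. By Weyl's criterion, the points equidistribute as $q\to\infty$, and hence do so uniformly over rectangles.

Take intervals $H_0\subset[0,1]$ and $H_1,H_2\subset[1/M,M]$. For $q\in QH_1$, the number of Farey intervals with this $q$, with $p/q\in H_0$ and with $q'\in QH_2$, is therefore
$$\varphi(q)\big(|H_0||H_2|\,Q/q+o(1)\big),$$
uniformly in $q$. Sum over $q$ using $\sum_{q\le Y}\varphi(q)/q\sim6Y/\pi^2$. The total is $\big(6\pi^{-2}|H_0||H_1||H_2|+o(1)\big)Q^2$, which proves the claim.

**Step 4: the central intervals.** First suppose $g$ is continuous on $[0,1]$. Write $y=q/Q$ and $y'=q'/Q$. By (12) and (13), uniformly over central intervals,
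$$Q^3a_I=\frac{g(p/q)+o(1)}{2yy'(y+y')}.$$
Step 3 then gives
$$Q^{-2}\sum_{I\text{ central}}\psi(Q^3a_I)\longrightarrow\frac6{\pi^2}\int_0^1\!\!\iint_{[1/M,M]^2}\psi\Big(\frac{g(x)}{2yy'(y+y')}\Big)\,dy\,dy'\,dx. \tag{19}$$

Now let $g$ be general. The central intervals lie in $O_M(1)$ classes, each with $U\ge Q/(2M)$. By (17), their tents sum to $O_M(1/Q)$ pointwise. Since $\psi$ is Lipschitz, replacing $g$ by a continuous $g_0\ge0$ changes each side of (19) by $O_M(\|g-g_0\|_1)$, uniformly in $Q$. So (19) holds for $g$.

Let $M\to\infty$. By Step 2 and monotone convergence, the left side of (16) converges to the right side of (19) with $[1/M,M]^2$ replaced by $(0,\infty)^2$.

**Step 5: the constant.** Put
$$B_0=\int_0^1(\xi(1-\xi))^{-2/3}d\xi=\frac{\Gamma(1/3)^2}{\Gamma(2/3)}.$$
The substitution $(y,y')=(s\xi,s(1-\xi))$ shows that the region $\{y,y'>0:\ yy'(y+y')\le Y\}$ has area $\frac12B_0Y^{2/3}$. Hence, for a constant $g\ge0$,
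$$\iint_{(0,\infty)^2}\psi\Big(\frac g{2yy'(y+y')}\Big)dy\,dy'=\frac{B_0}3\Big(\frac g2\Big)^{2/3}\int_0^\infty\psi(u)u^{-5/3}du .$$
By (15), the last integral equals $\frac92|\zeta(-1/3)|$. Multiplying by $6/\pi^2$ gives $Kg^{2/3}$. This proves (16). ∎

## 6. Proofs of Theorems B and C

**Proof of Theorem B.** We have $N(r)\le k$ for $r<c_k$, and $N(c_k)\ge k+1$. Since $F$ is continuous, Theorem A(3) gives $F(c_k)=k+O(\log c_k)$. That is,
$$(c_k+P/2)^2=2Vk-2\sigma VS(c_k/V)+O(\log c_k).$$
Since $2Vk=V^2t_k^2$ and $S(t)=O(t)$, it follows that $c_k=Vt_k+O(1)$. As $S$ is Lipschitz, we obtain
$$(c_k+P/2)^2=V^2t_k^2-2\sigma VS(t_k)+O(\log k).$$
Taking square roots gives (2), because $Vt_k=2\sqrt{Ak}$. The same argument with Theorem A(4) gives the $\log\log$ version. Substituting Proposition 3 into (2) gives (3).

For the last assertion, let $\nu>3$. Take a convex $\Omega$ whose boundary is smooth with positive curvature except at its lowest point, near which it is a translate of the graph of $|x|^\nu$. Near the corresponding normal direction $\theta_0$,
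$$\rho\asymp|\theta-\theta_0|^{-\lambda},\qquad\lambda=\frac{\nu-2}{\nu-1}\in(\tfrac12,1).$$
The measure $h''+h$ has no singular part. For any given $\alpha<2$, we have $\rho\in L^\alpha$ once $\nu$ is close enough to 3.

For the root $((0,-1),(1,1))$, formula (12) gives $a_{[0,1/j]}\asymp j^{\lambda-2}$. Since $\psi(u)\ge u/4$ on $[0,\frac12]$, those of these weights that are at most $1/(2t)$ contribute at least a constant times $t^{1/(2-\lambda)}$ to $S(t)$. But $1/(2-\lambda)>2/3$, so (2) shows that (3) fails. ∎

**Proof of Theorem C.** First suppose $\delta=0$. Theorem A(2) and $S(t)=o(t)$ give $2VN(r)=(r+P/2)^2+o(r)$. As above, it follows that $2Vk=(c_k+P/2)^2+o(c_k)$. Hence $e_k\to-P/2$.

Now suppose $\delta>0$. Then $S$ is bounded and every $c_k$ lies in $\delta\mathbb Z$. For $r\in\delta\mathbb Z$, we have $c_k=r$ exactly when $N(r-\delta)\le k<N(r)$.

By Theorem A(1), as $k$ runs over this range, $\sqrt{2Vk}$ increases in steps of size $o(1)$

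* from $r-\delta+P/2+o(1)$ to $r+P/2+o(1)$ in the convex case;
* from $r+P/2+o(1)$ to $r+\delta+P/2+o(1)$ in the concave case.

Since $e_k=r-\sqrt{2Vk}$ on this range, the limit points are as stated. The convergence criterion follows from Lemma 1. ∎

## 7. Applications

### 7.1 Full fillings

For volume-filling embeddings between convex domains, [CMM] proves the obstruction $P\ge P'$, extending [H2, W3]. Theorem B gives a further obstruction in the case of equality.

**Corollary 4.** *Let $\Omega$ and $\Omega'$ be regular, with $A=A'$ and $P=P'$. If the interior of $X_\Omega$ embeds symplectically in $X_{\Omega'}$, then $\sigma L\ge\sigma'L'$.*

*Proof.* For each $\lambda<1$, the interior of $X_\Omega$ contains the toric domain of a copy of $\Omega$ scaled by $\lambda$. By (4) or (5), its capacities are $\lambda c_k(X_\Omega)$. Monotonicity [H1] gives $c_k(X_\Omega)\le c_k(X_{\Omega'})$ for all $k$. Now compare the third terms in (3). ∎

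For example, let $\Omega$ be convex with $C^2$ boundary of positive curvature, and let $\Omega'$ be an ellipse of the same area. Both have $P=0$, so the perimeter gives no obstruction. Blaschke's affine isoperimetric inequality says that $L^3\le8\pi^2A$, with equality exactly for ellipses. So the interior of $X_\Omega$ can embed in $X_{\Omega'}$ only if $\Omega$ is itself an ellipse.

### 7.2 A lattice isoperimetric problem

The minimisation problem in the next corollary is also studied in [HHH].

**Corollary 5.** *The least Euclidean perimeter of a convex lattice polygon containing $n$ points of $\mathbb Z^2$ is*
$$2\sqrt{\pi n}-2\pi^{7/6}K\,n^{-1/6}+o(n^{-1/6}),\qquad 2\pi^{7/6}K\approx6.42 .$$

*Proof.* By [H1, Theorem 1.11], this minimum equals $c_{n-1}(X_\Omega)$, where $\Omega$ is a unit disc disjoint from the axes. Apply (3) with $A=\pi$, $P=0$ and $L=2\pi$. ∎

### 7.3 The ECH zeta function

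Following [CS], put $\zeta_{\rm ECH}(s)=\sum_{k\ge1}c_k^{-s}$ for $\operatorname{Re}s>2$. Put $Z(s)=\sum a_i^s$.

**Corollary 6.** *Let $\Omega$ be regular. On $\operatorname{Re}s>2/3$, the series $Z$ converges and $\zeta_{\rm ECH}$ continues meromorphically. The function*
$$\zeta_{\rm ECH}(s)-\sigma V^{-s}\,\frac{\zeta(s-1)}{s-1}\,Z(s)$$
*extends holomorphically from $2/3<\operatorname{Re}s<1$ to $0<\operatorname{Re}s<1$.*

*Proof.* We have $\zeta_{\rm ECH}(s)=s\int_0^\infty(N(r)-1)r^{-s-1}dr$. By Theorem A(3), this differs from $s\int_V^\infty F(r)r^{-s-1}dr$ by a function holomorphic on $\operatorname{Re}s>0$.

The polynomial part of $F$ contributes a meromorphic function with poles at most at $s=1$ and $s=2$. The remaining part is
$$\sigma sV^{-s}\int_1^\infty S(t)t^{-s-1}dt,$$
which is holomorphic for $\operatorname{Re}s>2/3$ by Proposition 3.

The corresponding integral over $(0,1)$ is holomorphic for $\operatorname{Re}s<1$, since $S(t)=O(t)$. For $2/3<\operatorname{Re}s<1$, termwise integration and (15) give
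$$\int_0^\infty S(t)t^{-s-1}dt=\frac{\zeta(s-1)}{s(s-1)}\,Z(s).$$
Tonelli's theorem for real $s$ justifies the interchange and shows that $Z$ converges. ∎

Since $\zeta(s-1)$ has no zeros in the strip $0<\operatorname{Re}s<1$, the function $\zeta_{\rm ECH}$ has the same singularities there as $Z$.

For example, take the $\ell^1$-ball $\{|z_1|+|z_2|\le\pi^{-1/2}\}$. It is the concave toric domain with $\gamma=\{\sqrt x+\sqrt y=1\}$. In the notation of §4, $f(x)=-x(1-x)$, so $a_I=1/(qq'(q+q'))$. Thus, as for the parabolic model of [KLS],
$$Z(s)=\frac{\omega(s)}{\zeta(3s)},\qquad\omega(s)=\sum_{m,n\ge1}\big(mn(m+n)\big)^{-s}.$$
The function $\omega$ is meromorphic on $\mathbb C$, and its only poles with $\operatorname{Re}s>0$ are $2/3$ and $1/2$ [R]. So the ECH zeta function of the $\ell^1$-ball continues meromorphically to $\operatorname{Re}s>0$. Its poles there lie among $2$, $1$, $\frac23$, $\frac12$ and the zeros of $\zeta(3s)$.
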